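# The Hodge numbers of the Siegel modular threefold of level N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give closed formulas for all Betti and Hodge numbers, and the Picard number, of the Igusa compactification of the moduli space of principally polarized abelian surfaces with level $N$ structure, for every $N\ge3$. We also compute $\dim H^2(\Gamma,\mathbb C)$ for every finite-index subgroup $\Gamma\subset \mathrm{Sp}_4(\mathbb Z)$. The main step describes, by generators and relations, the vectors of a $p$-adic Weil representation fixed by a principal congruence subgroup. It works at every prime, including 2.

## 1. Introduction

For $N\ge3$ let $\Gamma(N)\subset\mathrm{Sp}_4(\mathbb Z)$ be the principal congruence subgroup and $Y_N=\Gamma(N)\backslash\mathfrak H_2$. Its Igusa compactification $X_N$ is a smooth projective threefold with an action of $G_N=\mathrm{Sp}_4(\mathbb Z/N)$.

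### Previous results

- The Betti numbers are known for $N=3$ (Hoffman–Weintraub [HW]) and $N=4$ (Lee–Weintraub [LW]), and for some related groups of small level; see [HS].
- Weissauer [We1, We2, We3] proved that $H^2(Y_N)$ is spanned by the polarization class and theta lifts. His description allows $h^{2,0}$ to be computed.
- He and Hoffman [HH] deduced that Humbert surfaces generate the rational Picard group. They record the remaining problem: "One cannot compute by any practical effective algorithm the Betti numbers of these varieties in general."
- Bruinier [Br] computed the rank of the span of the special divisors for lattices $D\oplus U(n)\oplus U$, with $D$ definite and $U$ a unimodular hyperbolic plane. He showed that the relevant lift need not be injective when no $U$ splits off. The lattice belonging to $\Gamma(N)$ splits off no $U$.
- Rösner [Ro] computed parahoric restrictions for $\mathrm{GSp}_4$. These are the local data relevant at primes dividing $N$ exactly once.

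I know of no earlier determination of $b_2(X_N)$ or $b_3(X_N)$ for general $N$.

### Results

Write $e(x)=e^{2\pi ix}$. Let $L^\vee=\mathbb Z^5$ with
$$Q(x_1,x_2,x_3,x_4,r)=x_1x_2+x_3x_4+r^2/4,\qquad (x,y)=Q(x+y)-Q(x)-Q(y).$$
It is the dual of the even sublattice $L=\{r\text{ even}\}$, and $\mathrm{Sp}_4(\mathbb Z)$ acts on it (§3.1). Let $\rho_M$ be the Weil representation of $\mathrm{Mp}_2(\mathbb Z)$ on $\mathbb C[L^\vee/ML]$:
$$\rho_M(T)\mathfrak e_x=e\Big(\frac{Q(x)}M\Big)\mathfrak e_x,\qquad \rho_M(S)\mathfrak e_x=\frac{e(-1/8)}{\sqrt{2M^5}}\sum_y e\Big(-\frac{(x,y)}M\Big)\mathfrak e_y .$$
It commutes with the permutation action of $G_M$.

For squarefree $d$ let $\mathrm{St}_d$ be the tensor product of the Steinberg representations of $\mathrm{SL}_2(\mathbb F_p)$ for $p\mid d$. Let $S_{5/2}(\rho)$ be the space of cusp forms of weight $5/2$ and type $\rho$. Let $\partial_N$ be the set of boundary divisors of $X_N$, which is the set of primitive vectors of $(\mathbb Z/N)^4$ up to sign.

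**Theorem A.** *In the representation ring of $G_N$,*
$$H^{1,1}(X_N)=\mathbf 1+\mathbb C[\partial_N]+\sum_{dM=N}\mu(d)\,S_{5/2}(\rho_M\otimes \mathrm{St}_d).$$

For the numerical version we use the following notation.

- $J_r(n)=n^r\prod_{p\mid n}(1-p^{-r})$ and $\gamma_N=NJ_2(N)J_4(N)=|G_N|/N^3$.
- $N_4\in\{1,2,3,4\}$ is congruent to $N$ modulo 4.
- $\beta$ has period 1 and $\beta(x)=x-\frac12$ on $(0,1]$. Put $B(l,M)=\sum_{r\bmod 2M}\beta(lr^2/4M)$.
- For a negative fundamental discriminant $D$, the character, class number and number of units are $\chi_D,h_D,w_D$. Put $\kappa_{-3}=10$, $\kappa_{-4}=8$, and $\kappa_D=0$ otherwise.
- $\epsilon_2=\prod_{p\mid N}(1-\chi_{-4}(p))$ if $2\mid N$, and $\epsilon_3=\prod_{p\mid N}(1-\chi_{-3}(p))$ if $3\mid N$. Otherwise they are 0.

With $(\,,)$ and $[\,,]$ denoting gcd and lcm of integers, define
$$m(N)=\frac{NJ_4(N)}8-\epsilon_2-3\epsilon_3+\sum_{dM=N}\mu(d)\bigg(\frac{(M,2)^4(d-N_4)}8-\frac{M^2}2\sum_{c\mid M}J_2(c)\frac{(c,d)}c\,B([c,d],M)\bigg).$$

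**Theorem B.** *For every $N\ge3$, the threefold $X_N$ has $h^{1,0}=0$ and*
$$\begin{aligned}
h^{1,1}&=1+\tfrac12J_4(N)+m(N),\\
h^{2,0}&=\sum_{D\mid N}\frac{h_D}{w_D}\sum_{dM=N}\mu(d)\chi_D(d)\Big(\frac{M^4}{D^2}+(M,2)^4-\kappa_D\Big),\\
h^{3,0}&=\dim S_3(\Gamma(N))=1+h^{2,0}+\frac{\gamma_N(N^3-30N+60)}{5760},\\
h^{2,1}&=h^{1,1}+h^{2,0}+\frac{\gamma_N(N^3+30N-300)}{5760}.
\end{aligned}$$
*Here $D$ runs over negative fundamental discriminants. The Picard number is $h^{1,1}$.*

| $N$ | $h^{1,1}$ | $h^{2,0}$ | $h^{3,0}$ | $h^{2,1}$ |
|---|---|---|---|---|
| 3 | 61 | 0 | 0 | 0 |
| 4 | 226 | 6 | 15 | 0 |
| 5 | 637 | 0 | 456 | 312 |
| 6 | 1498 | 25 | 2906 | 4403 |
| 7 | 3025 | 25 | 27046 | 38470 |
| 8 | 5566 | 106 | 85099 | 121384 |

The first two rows recover the known values, which the proof does not use.

For a prime $p\ge5$, Dirichlet's class number formula gives $B(1,p)=\frac14-\frac12H(4p)$, where $H$ is the Hurwitz class number. Hence
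$$h^{1,1}(X_p)=\frac{p^5+3p^4-2p+7-\chi_{-4}(p)}8+\frac{p^2H(4p)}4 .$$

Corollary C in §7 treats arbitrary finite-index subgroups.

The new results are Theorem A, the resulting formulas for $h^{1,1},h^{2,1},b_2,b_3$, and Corollary C. The formulas for $h^{2,0}$ and $h^{3,0}$ make Weissauer's description explicit, and I claim no priority for their computability.

### Method

Okazaki [O] produces differential forms on a Siegel threefold of level 8 as theta lifts. He controls their level locally, by building fixed vectors from lattice functions in the Weil representation. We use the same idea to count forms, which requires all fixed vectors and all relations among them. We show that lattice functions generate, and that the relations are the edges of the tree of $\mathrm{SL}_2(\mathbb Q_p)$.

The generation statement is in the spirit of the Howe–Waldspurger lattice method for odd $p$ [MVW, Ch. 5]. The resolution is modelled on those of Schneider–Stuhler and Meyer–Solleveld [MS].

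## 2. Global input

Put $V=L\otimes\mathbb Q$. It has signature $(3,2)$, and $\mathrm{SO}(V)=\mathrm{PGSp}_4$. Fix the standard character $\psi$ of $\mathbb A/\mathbb Q$. Let $K(N)\subset\mathrm{Sp}_4(\widehat{\mathbb Z})$ be the principal congruence subgroup.

Let $\mathcal A$ be the set of irreducible genuine cuspidal representations of $\mathrm{Mp}_2(\mathbb A)$ generated by holomorphic cusp forms of weight $5/2$. For $\sigma\in\mathcal A$, let $\theta(\sigma)$ be the lift to $\mathrm{SO}(V)$ obtained by integrating the theta kernel against $\bar f$ for $f\in\sigma$.

We use the following published results.

**(S)** (Waldspurger [Wa], Piatetski-Shapiro [PS]; see [G].) Each $\sigma\in\mathcal A$ has multiplicity one. By the Shimura correspondence and Deligne's theorem, it is tempered everywhere. The lift $\theta(\sigma)$ is nonzero, square-integrable and irreducible, and its components are the local Howe lifts $\theta(\sigma_v)$. On $\mathrm{Sp}_4(\mathbb R)$ it gives $\pi^{1,1}$, the unique nontrivial irreducible unitary representation with $H^{1,1}(\mathfrak g,K)\ne0$; this cohomology space is one-dimensional. For almost all $p$, the Satake parameters of $\theta(\sigma)$ are $p^{\pm1/2},\alpha_p^{\pm1}$ with $|\alpha_p|=1$.

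**(W)** (Weissauer [We1, We2, We3]; restated in [HH, §§4, 5.3].) Let $\Gamma\subset\mathrm{Sp}_4(\mathbb Z)$ have finite index.

1. $H^2(\Gamma\backslash\mathfrak H_2,\mathbb C)$ equals the $L^2$-cohomology and is pure of weight 2.
2. Its $(2,0)$-part is spanned by theta series of positive definite binary quadratic spaces. These are written out in §5.
3. Its $(1,1)$-part is spanned by divisor classes. It is the sum of the line spanned by the polarization class and the multiplicity space of $\pi^{1,1}$ in the discrete spectrum. On $\mathrm{GSp}_4(\mathbb A)$, the discrete automorphic forms of type $\pi^{1,1}$ are spanned by the twists $\theta(\sigma)\otimes(\lambda\circ\mathrm{sim})$, with $\sigma\in\mathcal A$ and $\lambda$ a Dirichlet character.

Let $\Gamma$ be neat. Let $X$ be a smooth projective toroidal compactification of $Y=\Gamma\backslash\mathfrak H_2$, with set of boundary divisors $\partial$. Property (T) gives $H^1(Y)=0$, so $H^1(X)=0$. The image of $H^2(X)$ in $H^2(Y)$ is the weight 2 part. Thus (W1) gives an exact sequence
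$$0\to\mathbb C[\partial]\to H^2(X)\to H^2(Y)\to0. \tag{1}$$

**Proposition 1.** *As $G_N$-modules, $H^{1,1}(X_N)\cong\mathbf 1\oplus\mathbb C[\partial_N]\oplus\bigoplus_{\sigma\in\mathcal A}\theta(\sigma)_f^{K(N)}$.*

*Proof.* Twisting does not change restriction to $\mathrm{Sp}_4(\mathbb A)$. By (1), (W3) and strong approximation, it therefore suffices to show that restriction of functions to $\mathrm{Sp}_4(\mathbb A)$ is injective on $\bigoplus_\sigma\theta(\sigma)$.

The representations $\theta(\sigma)\otimes(\lambda\circ\mathrm{sim})$ are pairwise non-isomorphic. Indeed, the Satake parameters determine $\lambda$. By the conservation relation [SZ], at most one extension of $\theta(\sigma_p)$ to $\mathrm O(V_p)$ is a lift from $\mathrm{Mp}_2$. Howe duality [GT] then determines $\sigma_p$.

Suppose $F\in\bigoplus_\sigma\theta(\sigma)$ vanishes on $\mathrm{Sp}_4(\mathbb A)$. It is fixed by the level $n$ subgroup of $\mathrm{GSp}_4(\widehat{\mathbb Z})$ for some $n$. It is also invariant under $\mathrm{GSp}_4(\mathbb Q)$ and the centre. So it vanishes wherever $\lambda\circ\mathrm{sim}=1$ for all $\lambda$ modulo $n$. This means $\sum_{\lambda\bmod n}F\cdot(\lambda\circ\mathrm{sim})=0$. The summands lie in independent subspaces, so $F=0$. ∎

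## 3. Fixed vectors in the local Weil representation

Fix any prime $p$. In this section $V$, $L$, $\psi$ and $K(p^k)$ denote the local objects, and $\widetilde G=\mathrm{Mp}_2(\mathbb Q_p)$.

The Weil representation of $\widetilde G$ on $\mathcal S(V)$ is unitary and commutes with $\mathrm{Sp}_4(\mathbb Q_p)$. The unipotent element $n(t)$ multiplies by $\psi(tQ)$. Up to scalars, the torus acts by dilations and the Weyl element by Fourier transform. We determine the $\widetilde G$-modules
$$R_k=\mathcal S(V)^{K(p^k)},\qquad k\ge0.$$

### 3.1. Orbits

Let $u_1,u_2,v_1,v_2$ be a symplectic basis. On $\bigwedge^2\mathbb Z_p^4$ define a unimodular form $Q$ by
$$x\wedge x=-2Q(x)\,u_1\wedge v_1\wedge u_2\wedge v_2.$$
Let $\omega=u_1\wedge v_1+u_2\wedge v_2$. Then $L=\omega^\perp$ and $L^\vee=\bigwedge^2\mathbb Z_p^4/\mathbb Z_p\omega$. The same construction works over $\mathbb Z$. A basis of $L$ is
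$$e_1=u_1\wedge u_2,\quad f_1=v_1\wedge v_2,\quad e_2=u_1\wedge v_2,\quad f_2=u_2\wedge v_1,\quad w=u_1\wedge v_1-u_2\wedge v_2 .$$
The $(e_i,f_i)$ are hyperbolic pairs and $Q(w)=1$.

The root vectors of $\mathfrak{sp}_4(\mathbb Z_p)$ act, up to sign, by
$$X_{u,v}x=(x,u)v-(x,v)u,$$
where $u\in\{e_1,f_1,e_2,f_2\}$ and $v$ is another basis vector orthogonal to $u$. One coroot $H$ acts by $1$ on $e_1,e_2$, by $-1$ on $f_1,f_2$, and by $0$ on $w$.

If $g\in K(p^k)$ and $x\in\bigwedge^2\mathbb Z_p^4$, then $gx-x$ is divisible by $p^k$ and orthogonal to $\omega$. So $K(p^k)$ acts trivially on $L^\vee/p^kL$. In the same way, if $j\ge1$ and $g\equiv1+p^jX\pmod{p^{j+1}}$ with $X\in\mathfrak{sp}_4(\mathbb Z_p)$, then
$$gx\equiv x+p^jXx\pmod{p^{j+1}L}\qquad(x\in L^\vee). \tag{2}$$

Call $x\in L^\vee$ *primitive* if $x\notin pL^\vee$. The next lemma is a version of Eichler's criterion.

**Lemma 2.** *Let $x,y$ be primitive with $Q(x)=Q(y)$. If $k\ge1$, assume also that $x\equiv y\pmod{p^kL}$. Then $y\in K(p^k)x$.*

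*Proof.* Let $k\ge1$. We first show that the vectors $Xx$, for $X\in\mathfrak{sp}_4(\mathbb Z_p)$, fill the hyperplane $x^\perp\subset L/pL$. They lie in it, so four independent ones suffice.

- If $(x,e_1)$ is a unit, take $X_{e_1,v}x$ for $v=e_2,f_2,w$, together with $Hx$. They are independent modulo $e_1$.
- If $x$ pairs to a unit with $f_1$, $e_2$ or $f_2$, use the Weyl group to reduce to the first case.
- Otherwise $(x,w)$ is a unit, and $X_{u,w}x\equiv-(x,w)u$ for all four choices of $u$.

Now let $y=x+p^jz$ with $z\in L$ and $j\ge k$. Equality of norms gives $(x,z)\equiv0\pmod p$. By (2) and the smoothness of $\mathrm{Sp}_4$, some $g\in K(p^j)$ satisfies $gx\equiv y\pmod{p^{j+1}L}$. Iterate and pass to the limit.

Let $k=0$. Write $x=A+rw/2$ with $A\in\langle e_1,f_1,e_2,f_2\rangle\cong M_2(\mathbb Z_p)$. The subgroup $\mathrm{SL}_2\times\mathrm{SL}_2$ fixes $w$ and acts on $A$ by two-sided multiplication. If $A\equiv0\pmod p$, then $r$ is a unit, and applying $\exp X_{e_1,w}$ makes $A$ primitive. By elementary divisors we may then assume $A=f_1+ce_1$.

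The element $\exp(tX_{e_1,w})$ preserves this shape and changes $r$ by $2t$. So $x$ is equivalent to $f_1+ce_1+\delta$, where $\delta=0$, or $p=2$ and $\delta=w/2$. This vector is determined by its norm $c+Q(\delta)$. ∎

### 3.2. Generators

For integers $a\ge b$, let $U(a,b)$ be the space of functions supported on $p^bL^\vee$ and invariant under translation by $p^aL$. It lies in $R_{a-b}$.

**Lemma 3.** *$R_k$ is spanned by the functions $\psi(tQ)\varphi$ with $t\in\mathbb Q_p$, $b\in\mathbb Z$ and $\varphi\in U(b+k,b)$.*

*Proof.* Let $\phi\in R_k$. After subtracting a multiple of $1_{L^\vee}$, we may assume $\phi(0)=0$. Then $\phi$ is supported on finitely many shells $p^bL^\vee\smallsetminus p^{b+1}L^\vee$.

Let $Z$ be such a shell if $k=0$, and a coset of $p^{b+k}L$ in such a shell if $k\ge1$. In both cases $1_Z$ lies in the asserted span.

By Lemma 2, $\phi|_Z=f\circ Q$ for some function $f$. Since $Z$ is compact, $Q:Z\to Q(Z)$ is a quotient map, so $f$ is locally constant. A locally constant function on a compact subset of $\mathbb Q_p$ is a finite linear combination of additive characters. ∎

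### 3.3. Relations

Let $\nu_s$, for $s\in\mathbb Z$, be the vertices of the standard apartment in the tree of $\mathrm{SL}_2(\mathbb Q_p)$. We index them so that the stabilizer of $\nu_s$ is generated by $n(p^{-s}\mathbb Z_p)$ and the lower unipotent group $n^-(p^s\mathbb Z_p)$. Let $P_s\subset\widetilde G$ be the inverse image of this stabilizer.

For $x\in p^bL^\vee$ and $y\in p^aL$ we have $Q(x+y)-Q(x)\in p^{a+b}\mathbb Z_p$. Also, the Fourier transform maps $U(a,b)$ onto $U(-b,-a)$. Hence $P_{a+b}$ preserves $U(a,b)$. The element $\mathrm{diag}(p^{-1},p)$ maps $\nu_s$ to $\nu_{s+2}$ and $U(a,b)$ to $U(a+1,b+1)$.

Fix $k\ge1$. By these facts there is a unique $\widetilde G$-equivariant assignment of subspaces $U_\nu\subset R_k$ to the vertices $\nu$ such that
$$U_{\nu_s}=U\Big(\Big\lfloor\frac{s+k}2\Big\rfloor,\Big\lceil\frac{s-k}2\Big\rceil\Big).$$

Call a vertex *large* if it is conjugate to $\nu_k$, and *small* otherwise. Thus $a-b=k$ at large vertices and $a-b=k-1$ at small ones. Each edge $\varepsilon$ has a large end $\nu$ and a small end $\nu'$, and $U_{\nu'}\subset U_\nu$. Put $U_\varepsilon=U_{\nu'}$.

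**Theorem 4.**

*(a) $R_0\cong\operatorname{c-Ind}_{P_0}^{\widetilde G}U(0,0)$.*

*(b) For $k\ge1$ there is an exact sequence of $\widetilde G\times\mathrm{Sp}_4(\mathbb Z_p)$-modules*
$$0\to\bigoplus_\varepsilon U_\varepsilon\to\bigoplus_\nu U_\nu\to R_k\to0.$$
*The first map places $\varphi\in U_\varepsilon$ at the large end of $\varepsilon$ and $-\varphi$ at the small end. The second map is summation.*

*(c) Every $R_k$ is a projective smooth $\widetilde G$-module.*

*Proof.* (a) The natural map is onto by Lemma 3. The vertices conjugate to $\nu_0$ are the $n(t)\nu_{2b}$, with $b\in\mathbb Z$ and $t\in\mathbb Q_p/p^{-2b}\mathbb Z_p$. Suppose there is a nontrivial finite relation
$$\sum_{b,t}\psi(tQ)\varphi_{b,t}=0,\qquad\varphi_{b,t}\in U(b,b).$$
After a dilation, the least $b$ that occurs is 0.

Evaluate at the primitive vectors $f_1+ce_1+\delta$ from the proof of Lemma 2. The terms with $b>0$ vanish there, so
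$$\sum_{t\in\mathbb Q_p/\mathbb Z_p}\psi(tQ(\delta))\,\varphi_{0,t}(\delta)\,\psi(tc)=0\qquad\text{for all }c\in\mathbb Z_p.$$
Independence of characters gives $\varphi_{0,t}(\delta)=0$. The $\delta$ represent $L^\vee/L$, so all $\varphi_{0,t}$ vanish. This is a contradiction.

(b) Surjectivity is Lemma 3. For injectivity, take a nonzero finitely supported family on the edges. Its image is nonzero at any leaf of its support.

For exactness in the middle we use the following claim.

> Let $\nu$ be large, let $\eta\ne\nu$, and let $\nu'$ be the neighbour of $\nu$ in the direction of $\eta$. Then the orthogonal projection onto $U_\nu$ maps $U_\eta$ into $U_{\nu'}$.

By equivariance we may take $\nu=\nu_s$ and $\eta=\nu_t$ with $t>s$. Write $U_\nu=U(a,b)$, so that $U_{\nu'}=U(a,b+1)$. Functions in $U_\eta$ are supported on $p^{b+1}L^\vee$. On such functions the projection is averaging over $p^aL$. Since $a\ge b+1$, the average is still supported on $p^{b+1}L^\vee$. This proves the claim.

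Now let $(\varphi_\eta)$ have sum zero and be supported on a finite subtree. If the subtree is a single vertex, the family is zero. Otherwise choose a leaf $\nu$, with its edge $\varepsilon$ in the subtree.

If $\nu$ is small, then $\varphi_\nu\in U_\varepsilon$ by definition. If $\nu$ is large, project the identity $\varphi_\nu=-\sum_{\eta\ne\nu}\varphi_\eta$ onto $U_\nu$; the claim again gives $\varphi_\nu\in U_\varepsilon$. So we can remove the leaf by subtracting an element of the image of $U_\varepsilon$. Induction on the size of the subtree finishes the proof of (b).

(c) Modules compactly induced from compact open subgroups are projective, so $R_0$ is projective. For $k\ge1$, Lemma 3 shows that the spaces at small vertices span $R_{k-1}$. By (b),
$$R_k/R_{k-1}\cong\bigoplus_{\nu\text{ large}}\Big(U_\nu\Big/\sum_{\varepsilon\ni\nu}U_\varepsilon\Big).$$
This is compactly induced from $P_k$, so it is projective. Induct on $k$. ∎

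### 3.4. Fixed vectors in theta lifts

For a smooth genuine representation $\sigma$ of $\widetilde G$, let $\mathcal D(\sigma)$ be the space of $\mathrm{SO}(V)$-smooth vectors in $\operatorname{Hom}_{\widetilde G}(\mathcal S(V),\sigma)$. Then
$$\mathcal D(\sigma)^{K(p^k)}=\operatorname{Hom}_{\widetilde G}(R_k,\sigma).$$
So $\mathcal D$ is exact, by Theorem 4(c). For irreducible $\sigma$, it is the contragredient of the big theta lift.

More general irreducibility results than the next lemma are known [CZ], but this case has a short proof.

**Lemma 5.** *If $\sigma$ is irreducible and tempered, then $\mathcal D(\sigma)$ is irreducible. Hence $\mathcal D(\sigma)=\theta(\sigma)^\vee$.*

*Proof.* Since $V$ has Witt index 2, the pair is in the stable range. So $\mathcal D$ is nonzero on every irreducible genuine representation. For supercuspidal $\sigma$, irreducibility is Kudla's theorem. See [MVW, Ch. 3] for both facts, and note that $\mathrm O(V)=\mathrm{SO}(V)\times\{\pm1\}$.

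Otherwise there are two cases. Either $\sigma$ is a principal series $I(\chi)$ with $\chi$ unitary, or it is one of the two constituents of $I(\chi)$ with $\chi^2=|\cdot|$.

The Jacquet module of $\mathcal S(V)$ is $\mathcal S(\{Q=0\})$. On its quotient given by evaluation at 0, the normalized torus action has absolute value $|\cdot|^{3/2}\ne|\chi|$. So we may delete the origin when applying Frobenius reciprocity. It follows that $\mathcal D(I(\chi))$ is dual to a space of homogeneous functions on the punctured cone. This space is the degenerate principal series $\xi1_{\mathrm{GL}_2}\rtimes\xi^{-1}$, where $\xi$ is $\chi^{\pm1}$ up to a quadratic twist.

By Sally–Tadić (see [RS, §2.2]), that representation is irreducible for unitary $\xi$ and has length two when $\xi^2=|\cdot|^{\pm1}$. This settles the first case. In the second case, $\mathcal D$ is exact and kills neither constituent of $I(\chi)$, so both images are irreducible. ∎

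**Corollary 6.** *Let $\sigma$ be irreducible and tempered. For $k=0$, the dual of $\theta(\sigma)^{K(p^k)}$ is $\operatorname{Hom}_{P_0}(U(0,0),\sigma)$. For $k\ge1$, in the representation ring of $G_{p^k}$, the dual equals*
$$\operatorname{Hom}_{P_{-k}}\big(U(0,-k),\sigma\big)-\operatorname{Hom}_{P_{1-k}}\big(U(0,1-k)\otimes\mathrm{St}_p,\sigma\big).$$

*Proof.* By Lemma 5 the dual is $\operatorname{Hom}_{\widetilde G}(R_k,\sigma)$. For $k=0$ use Theorem 4(a).

For $k\ge1$ put $U=U(0,-k)$, $U'=U(0,1-k)$ and $I=P_{-k}\cap P_{1-k}$. By projectivity, the sequence in Theorem 4(b) stays exact under $\operatorname{Hom}_{\widetilde G}(-,\sigma)$. There are two orbits of vertices and one orbit of edges. So the dual equals
$$\operatorname{Hom}_{P_{-k}}(U,\sigma)+\operatorname{Hom}_{P_{1-k}}(U',\sigma)-\operatorname{Hom}_I(U',\sigma).$$
Finally, $\operatorname{Ind}_I^{P_{1-k}}U'=U'\oplus(U'\otimes\mathrm{St}_p)$. ∎

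## 4. Proof of Theorem A

Let $\mathcal U_M$ be the space of functions on $M^{-1}\widehat L^\vee/\widehat L$. Let $\mathcal P_M\subset\mathrm{Mp}_2(\mathbb A_f)$ be the inverse image of
$$\mathrm{diag}(M,1)\,\mathrm{SL}_2(\widehat{\mathbb Z})\,\mathrm{diag}(M,1)^{-1}.$$
Multiplying the identities of Corollary 6 over all primes gives
$$\big(\theta(\sigma)_f^{K(N)}\big)^*=\sum_{dM=N}\mu(d)\operatorname{Hom}_{\mathcal P_M}(\mathcal U_M\otimes\mathrm{St}_d,\sigma_f).$$

By multiplicity one, $\mathscr S=\bigoplus_{\sigma\in\mathcal A}\sigma_f$ is the space of holomorphic cusp forms of weight $5/2$ of all levels. The usual dictionary between adelic and vector-valued forms (see [Ku, §1]) gives
$$\operatorname{Hom}_{\mathcal P_M}(\mathcal U_M\otimes\mathrm{St}_d,\mathscr S)\cong S_{5/2}(\rho_M\otimes\mathrm{St}_d).$$
Explicitly, $A$ corresponds to the form whose $x$-component is the $\mathrm{St}_d^*$-valued function
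$$\tau\mapsto A(1_{x/M+\widehat L}\otimes\,\cdot\,)(M\tau).$$
The substitution $\tau\mapsto M\tau$ conjugates the rational points of $\mathcal P_M$ to $\mathrm{Mp}_2(\mathbb Z)$. It replaces $Q(x/M)$ by $Q(x)/M$, which is the form defining $\rho_M$. Also $\mathrm{St}_d^*\cong\mathrm{St}_d$.

This isomorphism is $G_N$-equivariant. Now sum over $\sigma$ and apply Proposition 1. The dual is harmless, because $H^{1,1}(X_N)$ is defined over $\mathbb R$ and hence self-dual. ∎

## 5. Holomorphic two-forms

Holomorphic two-forms on $X_N$ are the modular forms of weight $\det\otimes\mathrm{Sym}^2$ for $\Gamma(N)$ [FP].

A positive definite binary space has the form $W=(E,q)$ with $q=a\,\mathrm{Nm}$. Here $E=\mathbb Q(\sqrt D)\subset\mathbb C$ and $a\in\mathbb Q_{>0}/\mathrm{Nm}\,E^\times$. Statement (W2) says that the two-forms of all levels are spanned by the series
$$\vartheta_\varphi\begin{pmatrix}z_1&z_2\\z_2&z_3\end{pmatrix}=\sum_{x\in W^2}\varphi(x)\,\Pi(x)\,e\big(q(x_1)z_1+(x_1,x_2)z_2+q(x_2)z_3\big),$$
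where $\Pi(x)=(x_1^2,x_1x_2,x_2^2)$ and $\varphi\in\mathcal S(W(\mathbb A_f)^2)$. The map $\varphi\mapsto\vartheta_\varphi$ is $\mathrm{Sp}_4(\mathbb A_f)$-equivariant.

Let $E^1=\mathrm{SO}(W)$ be the norm one torus. Let $\chi$ run over the characters of $E^1(\mathbb A_f)$ with $\chi(\zeta)=\zeta^{-2}$ for $\zeta\in E^1(\mathbb Q)$. They are unitary. On pairs $x$ with nonzero Gram matrix define, locally or adelically,
$$\varphi_\chi(x)=\int_{E^1}\varphi(h^{-1}x)\chi(h)\,dh .$$
Let $\mathcal I_p(\chi)$ be the space of the local functions $\varphi_\chi$. They are locally constant, so they are determined by their values on bases of $W_p$.

**Lemma 7.** *The span of all the $\vartheta_\varphi$ is isomorphic to $\bigoplus_{W,\chi}\bigotimes'_p\mathcal I_p(\chi)$.*

*Proof.* Fourier expansion on the compact group $E^1(\mathbb Q)\backslash E^1(\mathbb A_f)$ shows that the span is generated by the series
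$$\sum_{x\in E^1(\mathbb Q)\backslash(W^2\smallsetminus0)}\varphi_\chi(x)\,\Pi(x)\,e(\cdots).$$
This gives a surjection from the direct sum.

A positive definite Fourier index determines $W$. The pairs with that Gram matrix form two $E^1(\mathbb Q)$-orbits, represented by a basis $x$ and its conjugate $\bar x$. The vectors $\Pi(x)$ and $\Pi(\bar x)$ are linearly independent. So an element $(\varphi^{W,\chi}_\chi)$ of the kernel satisfies $\sum_\chi\varphi^{W,\chi}_\chi(x)=0$ for each $W$ and each rational basis $x$.

The kernel is stable under the Siegel Levi subgroup. Hence the same identity holds on $x\,\mathrm{GL}_2(\mathbb A_f)$, the set of all adelic bases. Since $\varphi_\chi(hx)=\chi(h)\varphi_\chi(x)$, each summand vanishes separately. ∎

Let $p^k\,\|\,N$, with $k\ge0$. Define a finite set $\Xi_p$, with an action of the maximal compact subgroup $C_p\subset E^1(\mathbb Q_p)$, as follows.

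- If $p$ splits, $\Xi_p$ is the set of primitive vectors of $(\mathbb Z/p^k)^4$ (a point if $k=0$). The group $C_p=\mathbb Z_p^\times$ acts by scalars.
- Otherwise let $\Lambda=\{x\in W_p:p^kq(x)\in\mathbb Z_p\}$, a fractional ideal. Put $\Xi_p=(\Lambda/\Lambda^\vee)^2$ if $q(\Lambda^\vee)\subset\mathbb Z_p$, and $\Xi_p=\emptyset$ if not.

The group $G_{p^k}$ acts on $\mathbb C[\Xi_p]$, by permutations in the first case and by the Weil representation in the second.

**Lemma 8.** *$\mathcal I_p(\chi)^{K(p^k)}$ is isomorphic to the space of functions $f$ on $\Xi_p$ with $f(hx)=\chi(h)f(x)$ for all $h\in C_p$.*

*Proof.* Suppose $p$ does not split. It suffices to show that $\mathcal S(W_p^2)^{K(p^k)}=\mathbb C[\Xi_p]$. The left side is stable under $\mathrm{Sp}_4(\mathbb Z_p)$. Invariance under upper unipotent elements forces its members to be supported on $\Lambda^2$. By Fourier transform they are also invariant under $(\Lambda^\vee)^2$.

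Let $\varphi$ be a nonzero member. Then $\psi(q(x_1))\varphi$ is also a member, so both are invariant under $(\Lambda^\vee)^2$. This forces $q(\Lambda^\vee)\subset\mathbb Z_p$.

Conversely, assume this inclusion. Then $\mathbb C[\Xi_p]$ is stable under $\mathrm{Sp}_4(\mathbb Z_p)$, and the Siegel unipotent elements of level $p^k$ act trivially on it. Their closed normal closure is $K(p^k)$ [BMS]. This proves the nonsplit case.

Suppose $p$ splits. Write $x=(u,v)\in\mathbb Q_p^2\times\mathbb Q_p^2$, so that
$$\varphi_\chi(u,v)=\int\varphi(t^{-1}u,tv)\chi(t)\,d^\times t\qquad(u,v\ne0).$$
For fixed $u\ne0$, the integrand is absolutely integrable in $(t,v)$. Taking the Fourier transform in $v$ therefore gives
$$f(y)=\int\widehat\varphi(t^{-1}y)\,|t|^{-2}\chi(t)\,d^\times t,\qquad y\in\mathbb Q_p^4\smallsetminus0,$$
and $f=0$ if and only if $\varphi_\chi=0$.

In the variable $y$, the group $\mathrm{Sp}_4$ acts linearly. The functions $f$ that occur are exactly the locally constant ones with $f(ty)=\chi(t)|t|^{-2}f(y)$. Restrict them to primitive vectors, on which the $K(p^k)$-orbits are the congruence classes modulo $p^k$. ∎

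Let $t$ be the number of primes dividing $D$. The group $E^1(\mathbb Q)\backslash E^1(\mathbb A_f)/\prod_p C_p$ is the group of ideal classes of the form $\mathfrak a/\bar{\mathfrak a}$. By genus theory it has order $h_D/2^{t-1}$. Also $E^1(\mathbb Q)\cap\prod_p C_p=\mathcal O_E^\times$. Lemmas 7 and 8 now give, as $G_N$-modules,
$$H^{2,0}(X_N)\cong\bigoplus_W\Big\{f:\prod_p\Xi_p\to\mathbb C\ \Big|\ f(\zeta x)=\zeta^{-2}f(x)\text{ for }\zeta\in\mathcal O_E^\times\Big\}^{\oplus h_D/2^{t-1}}. \tag{3}$$

To compute the dimension, put $F_\zeta(\mathfrak a)=|\mathcal O_E/((\zeta-1)+\mathfrak a)|^2$. This is the number of fixed points of $\zeta$ on $(\mathcal O_E/\mathfrak a)^2$. At nonsplit primes $\Lambda^\vee=(a\sqrt D\,\Lambda)^{-1}$. We obtain the following.

- **$p$ split, $k\ge1$.** The element $\zeta$ has $F_\zeta(p^k)-F_\zeta(p^{k-1})$ fixed points.
- **$p$ inert, $k\ge1$.** The two local classes of $a$ give $\Lambda/\Lambda^\vee\cong\mathcal O_E/p^k$ and $\mathcal O_E/p^{k-1}$. Together they contribute $F_\zeta(p^k)+F_\zeta(p^{k-1})$.
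- **$p$ unramified, $k=0$.** Only the unit class of $a$ contributes, and it gives a point.
- **$p$ ramified.** The set $\Xi_p$ is nonempty exactly when $k\ge v_p(D)$. Both classes of $a$ then give $\Lambda/\Lambda^\vee\cong\mathcal O_{E,p}/(p^k/\sqrt D)$.

The local classes of $a$ are subject to one product relation. So each choice at the inert primes allows $2^{t-1}$ choices at the ramified primes. Therefore
$$h^{2,0}=\sum_{D\mid N}\frac{h_D}{w_D}\sum_{\substack{dM=N\\(d,D)=1}}\mu(d)\chi_D(d)\sum_{\zeta\in\mathcal O_E^\times}\zeta^2F_\zeta(M/\sqrt D).$$

The terms $\zeta=1$ and $\zeta=-1$ give $M^4/D^2$ and $(M,2)^4$. For $D=-4$ the other units contribute $-4-4$. For $D=-3$ the units of order 3 contribute $-9$, and those of order 6 contribute $-1$. This is the formula for $h^{2,0}$ in Theorem B.

## 6. The remaining Hodge numbers

### 6.1. The number $h^{1,1}$

Let $\rho$ be a representation of $\mathrm{Mp}_2(\mathbb Z)$ with finite image and $\rho(S^2)=-i$. Let $e(\lambda_j)$ be the eigenvalues of $\rho(T)$. The dimension formula [ES] in weight $5/2$ reads
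$$\dim S_{5/2}(\rho)=\frac{\dim\rho}8+\frac14\operatorname{Re}\big(e(\tfrac58)\operatorname{tr}\rho(S)\big)-\frac2{3\sqrt3}\operatorname{Re}\operatorname{tr}\rho(ST)-\sum_j\beta(\lambda_j). \tag{4}$$

Let $dM=N$ with $d$ squarefree. Forms of type $\rho_M\otimes\mathrm{St}_d$ take values in the part fixed by $\iota:\mathfrak e_x\mapsto\mathfrak e_{-x}$. We apply (4) to that part. The trace of $g$ on it is $\frac12(\operatorname{tr}g+\operatorname{tr}g\iota)$.

**First term.** This is $d\,(M^5+(M,2)^4)/8$.

**Second and third terms.** The representation $\rho_M$ is a tensor product of three factors. By partial Fourier transform, each hyperbolic plane gives the permutation representation on $(\mathbb Z/M)^2$, with $\iota$ acting as the matrix $-1$. The last factor belongs to $(\mathbb Z/2M,\ r^2/4M)$, and its traces are quadratic Gauss sums.

| element | two hyperbolic planes | last factor | $\mathrm{St}_d$ |
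|---|---|---|---|
| $S$ | $(M,2)^2$ | $-i\sqrt2$ for even $M$, else 0 | $\chi_{-4}(d)$ |
| $S\iota$ | $(M,2)^2$ | $\sqrt2$ for even $M$, else 0 | $\chi_{-4}(d)$ |
| $ST$ | 1 | $-i$ | $\chi_{-3}(d)$ |
| $ST\iota$ | $(M,3)^2$ | $(1+2e(-M/3))/\sqrt3$ | $\chi_{-3}(d)$ |

So the second term is $-\chi_{-4}(d)$ if $2\mid M$, and 0 otherwise. The third term is $-3\chi_{-3}(d)$ if $3\mid M$, and 0 otherwise. Summed against $\mu(d)$, they give $-\epsilon_2-3\epsilon_3$.

**Last term.** The eigenvalues of $T$ on $\mathrm{St}_d$ are the $d$-th roots of unity, each occurring once. Moreover
$$\sum_{j\bmod d}\beta(y+j/d)=\beta(dy). \tag{5}$$
So the last term of (4) is
$$-\frac12\sum_{x\in L^\vee/ML}\beta\Big(\frac{dQ(x)}M\Big)-\frac12\sum_{\substack{x\in L^\vee/ML\\2x=0}}\beta\Big(\frac{dQ(x)}M\Big).$$

The second sum has $2(M,2)^4$ terms. Modulo 1, half of the arguments are 0 and half are $N/4$. So this sum equals $(M,2)^4N_4/4$.

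For the first sum, push the counting measure on $(\mathbb Z/M)^4$ forward to $\mathbb R/\mathbb Z$ by $(x_1x_2+x_3x_4)/M$. Its $n$-th Fourier coefficient is
$$M^2(n,M)^2=M^2\sum_{c\mid(n,M)}J_2(c).$$
Hence this measure is $M^2\sum_{c\mid M}J_2(c)\,\mathsf u_c$, where $\mathsf u_c$ is the uniform probability measure on $\frac1c\mathbb Z/\mathbb Z$. By (5),
$$\int\beta\big(d(y+z)\big)\,d\mathsf u_c(z)=\frac{(c,d)}c\,\beta([c,d]y).$$
Take $y=r^2/4M$ and sum over $r$ modulo $2M$. The first sum becomes
$$M^2\sum_{c\mid M}J_2(c)\frac{(c,d)}c\,B([c,d],M).$$

Finally $\sum_{dM=N}\mu(d)\,dM^5=NJ_4(N)$. Adding the four terms gives
$$\sum_{dM=N}\mu(d)\dim S_{5/2}(\rho_M\otimes\mathrm{St}_d)=m(N).$$
Since $|\partial_N|=J_4(N)/2$, Theorem A gives the formula for $h^{1,1}$. It is the Picard number by (W3) and (1).

### 6.2. The numbers $h^{3,0}$ and $h^{2,1}$

Let $\mathcal L$ be the Hodge line bundle and $\Delta$ the boundary divisor, so that $K_{X_N}=3\mathcal L-\Delta$. Yamazaki's Riemann–Roch computation [Y] gives the polynomial identity
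$$\chi(X_N,k\mathcal L-\Delta)=\gamma_N\Big(\frac{N^3(k-1)(k-2)(2k-3)}{34560}-\frac{N(2k-3)}{576}+\frac1{96}\Big).$$
At $k=3$ the left side is $h^{3,0}-h^{2,0}-1$. This gives the formula for $h^{3,0}$.

By Harder's Gauss–Bonnet formula [Ha], the Euler number of $Y_N$ is
$$|G_N|\,\zeta(-1)\zeta(-3)=-|G_N|/1440.$$
The boundary strata of positive dimension are smooth elliptic fibrations or copies of $\mathbb C^\times$, so they have Euler number 0.

The zero-dimensional strata form one $G_N$-orbit. The stabilizer is the extension of $\mathrm{Sym}_2(\mathbb Z/N)$ by the order 12 stabilizer of the principal cone in $\mathrm{GL}_2(\mathbb Z)$. So there are $\gamma_N/12$ such points, and
$$2+2(h^{1,1}+2h^{2,0})-2(h^{3,0}+h^{2,1})=\frac{\gamma_N(120-N^3)}{1440}.$$
Solving for $h^{2,1}$ completes the proof of Theorem B. ∎

## 7. Arbitrary subgroups

Every finite-index subgroup $\Gamma\subset\mathrm{Sp}_4(\mathbb Z)$ contains some $\Gamma(N)$ with $N\ge3$ [BMS].

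**Corollary C.** *For such $\Gamma$ and $N$,*
$$\dim H^2(\Gamma,\mathbb C)=1+\sum_{dM=N}\mu(d)\dim S_{5/2}(\rho_M^\Gamma\otimes\mathrm{St}_d)+2\dim H^{2,0}(X_N)^\Gamma .$$
*By (3) and (4), every term is an explicit finite character sum depending only on the image of $\Gamma$ in $G_N$.*

*Suppose also that $\Gamma$ is neat. Then a smooth projective toroidal compactification with $r$ boundary divisors and $s$ zero-dimensional strata has*
$$b_1=0,\qquad b_2=r+\dim H^2(\Gamma,\mathbb C),\qquad b_3=2+2b_2-s+\frac{[\mathrm{Sp}_4(\mathbb Z):\Gamma]}{1440}.$$

*Proof.* We have $H^2(\Gamma,\mathbb C)=H^2(Y_N)^\Gamma$. Take $\Gamma$-invariants in Theorem A and in (1) to get the first formula. For neat $\Gamma$, the values of $b_1$ and $b_2$ follow from §2. As in §6.2, the boundary strata of positive dimension are elliptic fibrations or tori. So the Euler number is $s-[\mathrm{Sp}_4(\mathbb Z):\Gamma]/1440$, which gives $b_3$. ∎
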